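# Relaying over a tandem of channels at positive rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Scarlett proved that a tandem of identical discrete memoryless channels has the error exponent of a single channel in the limit of zero rate. They asked whether this equality can hold at a positive rate. We show that every such tandem achieves the one-hop expurgated exponent on an interval of positive rates. For two erasure channels with large alphabets, we prove exact equality from the critical rate to within 8 nats of capacity. Near capacity, equality fails for every channel of positive dispersion: the tandem exponent is $\Theta((C-R)^3)$, while the one-hop exponent is at least quadratic in $C-R$. For binary symmetric and binary erasure channels, equality fails at every rate from the critical rate up to capacity.

## 1. Introduction

### Model and notation

Let $P:\mathcal X\to\mathcal Y$ be a discrete memoryless channel (DMC) with rows $P_x$ and capacity $C$. Alphabets are finite and logarithms are natural.

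A source, $h-1$ relays and a destination are joined in a line by $h$ independent copies of $P$. The source holds a message $\Theta$, uniform on $[M]$. Every channel is used at times $1,\dots,n$. A relay's input at time $i$ depends only on what it received before time $i$. There is no feedback or side information.

Let $P_e^{(h)}(n,M)$ be the least average error probability, and put
$$E^{(h)}(R)=\liminf_{n\to\infty}-\tfrac1n\log P_e^{(h)}(n,\lceil e^{nR}\rceil).$$
Deterministic protocols suffice. The quantity $P_e^{(h)}$ is nondecreasing in $M$. It is also nondecreasing in $h$, because a node can simulate everything downstream of it.

For a channel $W$ and an input law $\mu$, write
$$B_W(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad G_\rho(W,\mu)=\sum_y\Big(\sum_x\mu(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.$$
Let $d=-\log B_P$ be the Bhattacharyya distance, and let $\bar d(\pi)=\sum_{x,x'}\pi(x)\pi(x')d(x,x')$. Define
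$$E_0(\rho)=\max_\pi\,[-\log G_\rho(P,\pi)],\qquad E_x(\rho)=\max_\pi\Big[-\rho\log\sum_{x,x'}\pi(x)\pi(x')B_P(x,x')^{1/\rho}\Big],$$
$$E_{\rm sp}(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R],\qquad E_{\rm ex}(R)=\sup_{\rho\ge1}[E_x(\rho)-\rho R].$$

The following one-hop facts are classical [10, 11]. We have $E_{\rm ex}\le E^{(1)}$, and $E^{(1)}\le E_{\rm sp}$ wherever $E_{\rm sp}$ is continuous. The latter is an equality from the critical rate $R_{\rm cr}$ to $C$. Finally,
$$E^{(1)}(0^+)=E_{\rm ex}(0^+)=E_*:=\max_\pi\bar d(\pi).$$

If $\omega$ is the capacity-achieving output law, the *dispersion* is
$$\sigma^2=\min_{\pi:\,I(\pi,P)=C}\ \sum_x\pi(x)\operatorname{Var}_{Y\sim P_x}\log\frac{P(Y|x)}{\omega(Y)}.$$
It is positive, for example, for nontrivial erasure channels, and whenever $C>0$ and all entries of $P$ are positive.

### Previous results

Ling and Scarlett [1] proved that $E^{(2)}(0^+)=E^{(1)}(0^+)$ for every DMC. They also proved equality of the exponents for a fixed number of messages over pairwise reversible channels. In [2] they extended both results to any number of hops. The one-bit problem is treated in [3, 4]. The conclusion of [1] asks under what conditions, *if any*, $E^{(2)}(R)=E^{(1)}(R)>0$ for some $R>0$.

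At positive rates, achievable exponents were obtained from concatenation and block-Markov relaying [5, 6, 7]. Tan [7] also gave a Haroutunian-type converse. Fong and Tan [8] bounded the second-order term for Gaussian degraded relay channels. Lun, Médard, Koetter and Effros [9] obtained min-cut exponents for Poisson packet networks, in a model that does not charge for the coding coefficients in packet headers. To my knowledge, the question of [1] has remained open.

### New results

**Theorem 1 (low rates).** For every DMC and every $h$, there is $R_0>0$ such that
$$E^{(h)}(R)\ge E_{\rm ex}(R)\qquad\text{for all }0<R\le R_0 .$$

Letting $R\downarrow0$ recovers the zero-rate theorem of [1] and its $h$-hop extension.

**Theorem 2 (exact equality at positive rates).**

(a) Let $P$ be the $q$-ary erasure channel with erasure probability $p\in(0,1)$. Then
$$E^{(2)}(R)=E^{(1)}(R)>0\qquad\text{whenever }R_{\rm cr}\le R\le C-8.$$
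Here $C=(1-p)\log q$ and $R_{\rm cr}=C/(pq+1-p)$.

(b) Let $P$ have positive dispersion. Replace the first of two hops by any DMC of capacity greater than $C$. Then the two-hop exponent equals $E^{(1)}(R)$ on a nonempty interval $(R_1,C)$.

For fixed $p$, the interval in (a) covers a fraction of $[0,C]$ that tends to one as $q\to\infty$.

**Theorem 3 (cubic law).** Let $P$ have positive dispersion and let $h\ge2$. There is $K=K(P,h)$ such that, whenever $1/n\le\epsilon\le1/K$,
$$\epsilon^2e^{-Kn\epsilon^3}\ \le\ P_e^{(h)}\big(n,\lceil e^{n(C-\epsilon)}\rceil\big)\ \le\ \frac K\epsilon\,e^{-n\epsilon^3/K}.$$
In particular, $E^{(h)}(C-\epsilon)=\Theta(\epsilon^3)$ as $\epsilon\downarrow0$.

The upper bound on $P_e^{(h)}$ is ordinary decode-and-forward. The converse is the new part.

Random coding gives $E^{(1)}(C-\epsilon)=\Omega(\epsilon^2)$, so $E^{(2)}(R)/E^{(1)}(R)\to0$ as $R\uparrow C$. Theorem 3 also shows that the optimal gap to capacity at error probability $1/n$ is $\Theta((\log n/n)^{1/3})$. For one hop this gap is $O((\log n/n)^{1/2})$.

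**Theorem 4 (strict loss at high rates).** We have $E^{(2)}(R)<E^{(1)}(R)$ for every $R\in[R_{\rm cr},C)$ in each of these cases:

- $P$ is a $q$-ary symmetric channel with error probability in $(0,1-1/q)$;
- $P$ is a binary erasure channel with erasure probability in $(0,1)$.

For the $q$-ary erasure channel, the same holds for those $R\in[R_{\rm cr},C)$ with $C-R<H_b(R/\log q)$, where $H_b$ is binary entropy.

Theorem 1 does not assert $E^{(h)}=E^{(1)}$ at low positive rates, where $E^{(1)}$ itself is generally unknown. Theorem 3 determines the order of the exponent but not its leading constant.

## 2. Preliminaries

We use the block pipelining of [1, 2]. Suppose each relay applies a fixed map to each received block of length $k$ and sends the result during the next block. This creates an end-to-end DMC $W$, which the source can use $\lfloor n/k\rfloor-h+1$ times. Gallager's random-coding and expurgated bounds [10, §§5.6–5.7], applied to $W$ with any input law $\mu$, give
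$$E^{(h)}(R)\ge-\tfrac1k\log G_\rho(W,\mu)-\rho R\qquad(0\le\rho\le1),\tag{1}$$
$$E^{(h)}(R)\ge-\tfrac\rho k\log\sum_{m,m'}\mu(m)\mu(m')B_W(m,m')^{1/\rho}-\rho R\qquad(\rho\ge1).\tag{2}$$

When $d(x,x')<\infty$, let $P_{xx'}=\sqrt{P_xP_{x'}}/B_P(x,x')$. Every law $v$ satisfies
$$D(v\|P_x)+D(v\|P_{x'})=2d(x,x')+2D(v\|P_{xx'}).\tag{3}$$
Thus the left side is at least $2d(x,x')$, and this remains true when $d(x,x')=\infty$.

We use the standard notation and estimates of the method of types [12].

- Given a word of type $\pi$, at most $e^{kH(V|\pi)}$ outputs have conditional type $V$. Each has probability $e^{-k(H(V|\pi)+D(V\|P|\pi))}$.
- If $X$ is uniform on a type class $\pi$, its law is at most $e^{o(k)}\pi^{\otimes k}$. For each $y$, the empirical mutual information satisfies $\Pr\{\hat I(X;y)>\gamma\}\le e^{-k\gamma+o(k)}$.

## 3. Proof of Theorem 1

Each relay will forward a short list of candidate inputs, in the spirit of Elias [13], together with their joint types with the received block. We show that this description preserves the Bhattacharyya coefficients to the accuracy needed in (2).

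If $E_*=0$, there is nothing to prove. If $E_*=\infty$, two rows have disjoint supports, so $E^{(h)}(R)=\infty$ for $R<\log2$. We therefore assume $0<E_*<\infty$. Then $d_{\max}=\max_{x,x'}d(x,x')$ is finite.

**Lemma 5.** There is $\gamma>0$ with the following property. If $\bar d(\pi)\ge E_*/2$, $\pi V=\pi V'$ and $I(\pi,V')\le\gamma$, then
$$D(V\|P|\pi)+D(V'\|P|\pi)+I(\pi,V)-I(\pi,V')\ge2\bar d(\pi).\tag{4}$$

*Proof.* Suppose not. Compactness and lower semicontinuity give $(\pi,V,V')$ with $\bar d(\pi)\ge E_*/2$, $\pi V=\pi V'$ and $I(\pi,V')=0$, for which the left side of (4) is at most $2\bar d(\pi)$.

On the support of $\pi$ we have $V'_x=\pi V$. Hence, by (3), that left side equals
$$\sum_{x,x'}\pi(x)\pi(x')\big[D(V_x\|P_x)+D(V_x\|P_{x'})\big]=2\bar d(\pi)+2\sum_{x,x'}\pi(x)\pi(x')D(V_x\|P_{xx'}).$$
So $V_x=P_{xx'}$ for all $x,x'$ in the support. Taking $x'=x$ gives $V_x=P_x$. Consequently $P_x=P_{xx'}=P_{x'x}=P_{x'}$ throughout the support. This gives $\bar d(\pi)=0$, a contradiction. ∎

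Fix this $\gamma$. Let $(x_u)_{u\in\mathcal U}$ be words of length $k$ and common type $\pi$, with $\bar d(\pi)\ge E_*/2$. The *list* of an output $y$ is
$$\mathcal L(y)=\{u:\hat I(x_u;y)>\gamma\}.$$
The *label* of $y$ consists of $\mathcal L(y)$ and the joint type of $(x_u,y)$ for each $u\in\mathcal L(y)$. Let $A$ be the channel from $u$ to the label of $Y\sim P^k(\cdot|x_u)$.

**Lemma 6.** Uniformly over such families and over $u\ne u'$,
$$\Pr\{u\notin\mathcal L(Y)\mid u\}\le e^{-k\bar d(\pi)+o(k)},\tag{5}$$
$$B_A(u,u')\le B_{P^k}(x_u,x_{u'})+e^{-k\bar d(\pi)+o(k)}.\tag{6}$$

*Proof.* Taking $V=V'$ in (4) and summing over types gives (5). For (6), divide the labels into three groups.

*Both indices are listed.* The label determines both $P^k(y|x_u)$ and $P^k(y|x_{u'})$. Merging outputs with the same label therefore leaves their contribution to the Bhattacharyya sum unchanged. This group contributes at most $B_{P^k}(x_u,x_{u'})$.

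*Neither index is listed.* Cauchy–Schwarz and (5) bound the contribution by $e^{-k\bar d(\pi)+o(k)}$.

*Exactly one index, say $u$, is listed.* Fix the conditional type $V$ recorded for $u$. Let $\mathcal S$ be the set of outputs of conditional type $V$ given $x_u$ whose lists omit $u'$. By Cauchy–Schwarz, the corresponding labels contribute at most $\sqrt{P^k(\mathcal S|x_u)P^k(\mathcal S|x_{u'})}$.

We have $P^k(\mathcal S|x_u)\le e^{-kD(V\|P|\pi)}$ and $|\mathcal S|\le e^{kH(V|\pi)}$. Each $y\in\mathcal S$ has a conditional type $V'$ given $x_{u'}$ with $\pi V'=\pi V$ and $I(\pi,V')\le\gamma$. Maximizing over such $V'$ gives
$$P^k(\mathcal S|x_{u'})\le\max_{V'}e^{-k[D(V'\|P|\pi)+I(\pi,V)-I(\pi,V')]}.$$
By (4), the contribution is at most $e^{-k\bar d(\pi)}$. There are only polynomially many $V$. ∎

**Parameters.** Put $c=\min(\gamma,E_*)/4$, and fix an integer $L>2\log|\mathcal Y|/\gamma$. The function $E_x(\rho)$ increases to $E_*$. So there is $\rho_0\ge1$ such that, for all $\rho\ge\rho_0$, the number $r=E_x(\rho)/\rho$ satisfies
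$$\rho r>E_*/2,\qquad L^{h-1}r<\min\Big\{\frac c4,\ \frac{c^2}{4d_{\max}^2}\Big\}.\tag{7}$$

Fix $\rho\ge\rho_0$ and a law $\pi$ attaining $E_x(\rho)$. Write $\bar d=\bar d(\pi)$. Jensen's inequality gives $\bar d\ge\rho r$. Choose types $\pi_k\to\pi$, and put $N=\lceil e^{kr}\rceil$. Below, $m$ and $m'$ are independent and uniform on $[N]$.

**Claim.** For each $j=0,\dots,h$ and all large $k$, there are a $j$-hop block protocol, inducing a channel $W_j:[N]\to\mathcal U_j$, and sets $\mathcal T_m\subseteq\mathcal U_j$ such that:

1. $|\mathcal U_j|\le e^{kL^jr+o(k)}$;
2. $\max_m|\mathcal T_m|\le e^{o(k)}$, and $\eta_m:=W_j(\mathcal T_m^c|m)$ satisfies $\mathbb E_m\eta_m\le e^{-2kc+o(k)}$;
3. $\mathbb E_{m,m'}B_{W_j}(m,m')^{1/\rho}\le e^{-kr+o(k)}$.

*Proof.* For $j=0$, take the identity channel and $\mathcal T_m=\{m\}$.

Suppose the claim holds for some $j<h$. Draw words $(x_u)_{u\in\mathcal U_j}$ independently and uniformly from the type class $\pi_k$. Node $j$, holding $u$, sends $x_u$, and node $j+1$ computes the label. Thus $W_{j+1}=A\circ W_j$.

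By (7), $|\mathcal U_j|\le e^{k\gamma/2}$ for large $k$. The probability that some output has a list of size at least $L$ is therefore at most
$$|\mathcal Y|^k\big(|\mathcal U_j|e^{-k\gamma+o(k)}\big)^L\to0.$$
By Hoeffding's inequality, a given pair of words has Bhattacharyya distance below $k(\bar d-c/2)$ with probability at most $e^{-kc^2/(2d_{\max}^2)+o(k)}$. A union bound using (7) shows that, with probability tending to one, no pair is this close.

Call the draw *good* if all lists have size below $L$ and no pair is this close. For a good draw, at most $|\mathcal U_j|^Le^{o(k)}$ labels occur. Taking these labels as $\mathcal U_{j+1}$ gives property 1.

Let $\mathcal T'_m$ consist of the labels whose list is a singleton $\{u\}$ with $u\in\mathcal T_m$. There are at most $e^{o(k)}$ of them. Put $\eta'_m=1-W_{j+1}(\mathcal T'_m|m)$. Averaging over the draw and over $m$, and using (5), we get
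$$\mathbb E\eta'_m\le\mathbb E_m\eta_m+e^{-k\bar d+o(k)}+|\mathcal U_j|e^{-k\gamma+o(k)}\le e^{-2kc+o(k)}.\tag{8}$$

As in [1], subadditivity of the square root gives
$$B_{W_{j+1}}(m,m')\le\sum_{u,u'}\sqrt{W_j(u|m)W_j(u'|m')}\,B_A(u,u')=\Sigma_1+\Sigma_2+\Sigma_3.$$
Here $\Sigma_1$ contains the terms with $u=u'$. The sum $\Sigma_2$ contains those with $u\ne u'$, $u\in\mathcal T_m$ and $u'\in\mathcal T_{m'}$. The sum $\Sigma_3$ contains the rest.

We have $\Sigma_1=B_{W_j}(m,m')$, which is controlled by induction.

The sum $\Sigma_2$ has at most $e^{o(k)}$ terms. The map $z\mapsto z^{1/\rho}$ is subadditive. So, averaging over the draw and using (6),
$$\mathbb E\,\Sigma_2^{1/\rho}\le e^{o(k)}\big(e^{-kE_x(\rho)/\rho}+e^{-k\bar d/\rho}\big)\le e^{-kr+o(k)}.\tag{9}$$

For a good draw, (6) gives
$$\Sigma_3\le|\mathcal U_j|^2(\sqrt{\eta_m}+\sqrt{\eta_{m'}})\,e^{-k(\bar d-c/2)+o(k)}.$$
Now $|\mathcal U_j|^2\le e^{kc/2+o(k)}$ and $\mathbb E_m\sqrt{\eta_m}\le e^{-kc+o(k)}$. Hence $\mathbb E_{m,m'}\Sigma_3\le e^{-k\bar d+o(k)}$. By Jensen's inequality, $\mathbb E_{m,m'}\Sigma_3^{1/\rho}\le e^{-kr+o(k)}$.

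By Markov's inequality, there is a good draw for which the message averages in (8) and (9) are both at most three times the stated bounds. This draw has properties 1–3. ∎

Apply (2) to $W_h$ and let $k\to\infty$. This gives
$$E^{(h)}(R)\ge E_x(\rho)-\rho R\qquad\text{for every }\rho\ge\rho_0.$$

It remains to show that smaller $\rho$ do not matter at low rates. Since $d(x,x)=0$, Jensen's inequality is strict whenever $\bar d(\pi)>0$, so $E_x(\rho_0)<E_*$. Choose $\rho_1>\rho_0$ with $E_x(\rho_1)>E_x(\rho_0)$, and set $R_0=(E_x(\rho_1)-E_x(\rho_0))/\rho_1$. For $R\le R_0$ and $\rho\le\rho_0$,
$$E_x(\rho)-\rho R\le E_x(\rho_0)\le E_x(\rho_1)-\rho_1R.$$
So the supremum defining $E_{\rm ex}(R)$ may be restricted to $\rho\ge\rho_0$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $0<\rho\le1$, and put $s=1/(1+\rho)$. Write $G=G_\rho$, suppressing the input law. For a channel $A:[N]\to\mathcal U$ with uniform input, put
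$$\alpha(u)=\frac1N\sum_mA(u|m)^s,\qquad S(A)=\sum_u\alpha(u).$$
Note that $G(A)=\sum_u\alpha(u)^{1+\rho}$.

The relay will use a random map, as in quantize-map-and-forward [14].

**Lemma 7.** Let $W$ be a channel with input law $\nu$, and draw the values $f(u)$, $u\in\mathcal U$, independently from $\nu$. Then
$$\mathbb E\,G(W\circ f\circ A)\le G(A)+S(A)^{1+\rho}G(W).$$

*Proof.* For independent nonnegative $\xi_u$, subadditivity and concavity of $z^\rho$ give
$$\mathbb E\Big(\sum_u\xi_u\Big)^{1+\rho}\le\sum_u\mathbb E\Big[\xi_u\Big(\xi_u^\rho+\Big(\sum_{u'\ne u}\xi_{u'}\Big)^\rho\Big)\Big]\le\sum_u\mathbb E\xi_u^{1+\rho}+\Big(\sum_u\mathbb E\xi_u\Big)^{1+\rho}.$$
For each output $y$, we have
$$\frac1N\sum_m(W\circ f\circ A)(y|m)^s\le\sum_u\alpha(u)W(y|f(u))^s.$$
Apply the first inequality with $\xi_u=\alpha(u)W(y|f(u))^s$, and sum over $y$. ∎

### Part (a)

Write $\bar p=1-p$. Uniform inputs attain $E_0(\rho)=-\log(p+\bar pq^{-\rho})$. Choose $\rho\in(0,1]$ with $E_0'(\rho)=R$, so that $E^{(1)}(R)=E_0(\rho)-\rho R$. Put $r=E_0(\rho)/\rho$ and $N=\lceil e^{kr}\rceil$.

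Draw $N$ source words independently and uniformly. If exactly one index is compatible with the received block $y$, the relay records that index. Otherwise it records $y$ itself. Let $A$ be the channel from the source index to this record.

Merging outputs that are possible under only one and the same index does not change $G$. Hence Lemma 7, with the identity channel on $[N]$ as the first channel, gives
$$\mathbb E\,G(A)\le N^{-\rho}+e^{-kE_0(\rho)}\le2e^{-kE_0(\rho)}.\tag{10}$$

Set $\lambda=s\rho/2$. A block with $j$ unerased positions is ambiguous with probability at most $\min\{1,e^{kr}q^{-j}\}\le(e^{kr}q^{-j})^\lambda$. Summing over erasure patterns gives
$$\mathbb E\,S(A)\le1+\big[e^{\lambda r}(p^s+\bar p^sq^{-\lambda})\big]^k.\tag{11}$$
We now show that the bracket is at most 1. Define
$$b=\frac p{p+\bar pq^{-\rho/2}},\qquad\bar b=1-b,\qquad v=2\sqrt{b\bar b},\qquad\Delta=E_0(\rho/2)-\tfrac12E_0(\rho).$$
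Rényi entropy is nonincreasing in its order, and $s\ge1/2$. Therefore
$$\log(b^s+\bar b^s)\le(1-s)\log(1+v)\le s\rho v.$$
The logarithm of the bracket in (11) equals $-s\Delta+\log(b^s+\bar b^s)$. So it suffices to prove $\rho v\le\Delta$.

Put $a=\frac\rho4\log q$. Direct substitution gives
$$e^{2\Delta}=(b+\bar be^{2a})(b+\bar be^{-2a})=1+v^2\sinh^2a,$$
$$\frac{C-R}{\log q}=\frac{\bar be^{2a}}{b+\bar be^{2a}}-\frac{\bar be^{-2a}}{b+\bar be^{-2a}}=\frac{v^2\sinh a\cosh a}{1+v^2\sinh^2a}.$$
Define $t>0$ by $\sinh t=v\sinh a$, so that $\Delta=\log\cosh t$. Since $v\le1$, we have $va\le t$ and $v\cosh a\le\cosh t$. Using concavity of $\tanh$,
$$\rho v(C-R)=4va\,\frac{\sinh t\cdot v\cosh a}{\cosh^2t}\le4t\tanh t\le8\int_0^t\tanh z\,dz=8\Delta.$$
As $C-R\ge8$, we obtain $\rho v\le\Delta$. Hence $\mathbb E\,S(A)\le2$.

By (10) and Markov's inequality, some source code has both $G(A)\le6e^{-kE_0(\rho)}$ and $S(A)\le6$. Lemma 7 then supplies a relay map $f$ with
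$$G(P^k\circ f\circ A)\le42e^{-kE_0(\rho)}.$$
Apply (1) and let $k\to\infty$ to get $E^{(2)}(R)\ge E^{(1)}(R)$. The reverse inequality always holds. ∎

### Part (b)

Choose $r$ strictly between $C$ and the capacity of the first hop. For some $\eta>0$ and all large $k$, the first hop has a code with $N=\lceil e^{kr}\rceil$ words and average error at most $e^{-k\eta}$. Let $A$ map the transmitted index to the decoded index.

Put $\rho_0=\min(1,\eta/r)$, and take $0<\rho\le\rho_0$. Separating the term $m=u$ in $\alpha(u)$ and using Jensen's inequality gives
$$G(A)\le2^\rho\Big(N^{-\rho}+\frac1N\sum_u\sum_{m\ne u}A(u|m)\Big)\le4e^{-k\rho r}.$$
Hölder's inequality gives $S(A)^{1+\rho}\le N^\rho G(A)\le8$.

Since $E_0(\rho)\le\rho C<\rho r$, Lemma 7 supplies $f$ with $G(P^k\circ f\circ A)\le12e^{-kE_0(\rho)}$. By (1), the two-hop exponent is at least $\sup_{0\le\rho\le\rho_0}[E_0(\rho)-\rho R]$.

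The ratio $E_0(\rho)/\rho$ is nonincreasing. So this supremum equals $E_{\rm sp}(R)$ for $R>R_1:=E_0(\rho_0)/\rho_0$. Revealing the message to the relay bounds the two-hop exponent above by $E^{(1)}(R)\le E_{\rm sp}(R)$. Equality follows.

Finally, $R_1<C$. Otherwise, for some $\pi$, the concave function $-\log G_\rho(P,\pi)$ would equal $\rho C$ on $[0,\rho_0]$. Its first two derivatives at zero are $I(\pi,P)$ and minus the variance of the information density. This would force $\sigma^2=0$. ∎

## 5. Two tools for the converses

Let $X-Y-Z$ be a Markov chain of finite random variables. *Replicas* $X^{(1)},\dots,X^{(L)}$ are samples from $P_{X|Y}$ that are conditionally independent given $(Y,Z)$. This is a standard device in Bayesian inference.

**Lemma 8.** For every $L$,
$$I(Y;X^{(1)},\dots,X^{(L)})\le I(Y;Z)+L\,[I(X;Y)-I(X;Z)].\tag{12}$$
If $X,X'$ are two replicas and $W=P_{Y|X}$, then
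$$\mathbb E[-\log B_W(X,X')]\le I(X;Y)+I(Y;Z)-2I(X;Z).\tag{13}$$

*Proof.* Write $\mathbf X$ for the $L$ replicas. We have $I(Y;\mathbf X)\le I(Y;Z)+I(Y;\mathbf X|Z)$. Moreover,
$$I(Y;\mathbf X|Z)=H(\mathbf X|Z)-LH(X|Y)\le L[H(X|Z)-H(X|Y)].$$
This proves (12).

Take $L=2$ and subtract $I(X;Y)$ from both sides. This shows that the right side of (13) is at least $I(Y;X'|X)$. By exchangeability of the replicas,
$$I(Y;X'|X)=\tfrac12\mathbb E\big[D(P_{Y|X,X'}\|W_X)+D(P_{Y|X,X'}\|W_{X'})\big].$$
Now apply (3) to the channel $W$. ∎

Inequality (13) says that if both hops operate near capacity, the relay must already know nearly all the symbols sent to it.

The next identity is the generalized EXIT formula of [15]. We include its short proof.

**Lemma 9.** Let $Y$ be the output of a random vector $X=(X_1,\dots,X_T)$ through independent channels. Suppose that the coordinates in $J$ use a smooth family $Q_s$ with constant support, and that nothing else depends on $s$. Let $\pi_i$ be the conditional law of $X_i$ given $Y_{\sim i}=(Y_j)_{j\ne i}$, and put $\dot I_s(\pi)=\partial_sI(\pi,Q_s)$. Then
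$$\frac d{ds}I(X;Y)=\sum_{i\in J}\mathbb E\,\dot I_s(\pi_i).$$

*Proof.* Give each coordinate in $J$ its own parameter $s_i$. We have
$$I(X;Y)=I(X;Y_{\sim i})+\mathbb E\,I(\pi_i,Q_{s_i}).$$
Neither the first term nor the law of $\pi_i$ depends on $s_i$. Differentiate in $s_i$ and sum over $i\in J$. ∎

## 6. Proof of Theorem 3

### A perturbation that lowers capacity

We may assume that the rows of $P$ are distinct. On the support of $P$, define
$$\phi(x,y)=\log\frac{P(y|x)}{\omega(y)}-D(P_x\|\omega),\qquad Q_s(y|x)=P(y|x)(1-s\phi(x,y)).$$
Put $\Phi=\max|\phi|$. Since $\sum_yP(y|x)\phi(x,y)=0$, the matrix $Q_s$ is a channel for $0\le s\le1/(2\Phi)$. Differentiation gives
$$\dot I_s(\pi)=-\sum_{x,y}\pi(x)P(y|x)\phi(x,y)\log\frac{\pi(x)Q_s(y|x)}{(\pi Q_s)(y)}.$$
The factor $\pi(x)$ inside the logarithm contributes zero, because $\phi(x,\cdot)$ has mean zero. With that factor included, the argument of the logarithm is a posterior probability. Since $P|\phi|\le2\Phi Q_s$, we get
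$$|\dot I_s(\pi)|\le2\Phi\,H(X|Y),\qquad(X,Y)\sim\pi\times Q_s.\tag{14}$$

The function $\dot I_s(\pi)$ is jointly continuous, since each summand is $O(\pi(x)\log(1/\pi(x)))$ as $\pi(x)\to0$. If $\pi$ achieves capacity, then $\dot I_0(\pi)\le-\sigma^2$. So, for small $s$, we have $\dot I_s\le-\sigma^2/2$ on a neighbourhood of the set of capacity-achieving laws. Outside this neighbourhood, $I(\pi,P)$ is bounded away from $C$.

It follows that there are $s_0,d_0>0$ such that, for $0\le s\le s_0$,
$$C(Q_s)\le C-\sigma^2s/2,\qquad-\log B_{Q_s}(x,x')\ge d_0\quad(x\ne x').\tag{15}$$

### The converse

It suffices to treat $h=2$. Let $X_i$, $Y_i$ and $Z_i$ be the source's input, the relay's observation and the destination's observation at time $i$.

Put $F(z)=H_b(z)+z\log|\mathcal X|$, $\beta=C+2$ and $a=8\beta/\sigma^2$. Choose $b\ge1$ so large that
$$z_0:=\frac{2\beta}{d_0b}\le\frac12,\qquad2\Phi F(z_0)\le\frac{\sigma^2}4.$$
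Take $K\ge\max\{4a^2b\Phi^2,\ a/s_0,\ 2b\}$.

Suppose that $1/n\le\epsilon\le1/K$, and that some protocol with $\log M\ge n(C-\epsilon)$ has error probability $P_e<\epsilon^2e^{-Kn\epsilon^3}$. Put $\delta=a\epsilon\le s_0$. Since $\lceil bn\epsilon\rceil\le2bn\epsilon\le n$, we can partition $[n]$ into intervals $J$ with
$$bn\epsilon\le|J|\le4bn\epsilon.$$
Fix one such interval $J=\{t+1,\dots,T\}$. For $0\le s\le\delta$, run the same protocol, but replace the first hop by $Q_s$ during $J$. A subscript $s$ refers to this modified system.

**Step 1: the modified system is reliable.** Its likelihood ratio with respect to the original system has second moment at most
$$(1+s^2\Phi^2)^{|J|}\le e^{Kn\epsilon^3}.$$
By Cauchy–Schwarz, its error probability is at most $\epsilon$. Fano's inequality and $n\epsilon\ge1$ give
$$I_s(\Theta;Z^n)\ge(1-\epsilon)\log M-\log2\ge nC-\beta n\epsilon.\tag{16}$$
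Each use of the second hop adds at most $C$ to this mutual information. Hence
$$I_s(X^T;Z^T)=I_s(\Theta;Z^T)\ge TC-\beta n\epsilon.$$

**Step 2: the relay knows most symbols in $J$.** By causality, $X^T-Y^T-Z^T$ is a Markov chain. Both $I_s(X^T;Y^T)$ and $I_s(Y^T;Z^T)$ are at most $TC$.

Let $X'$ be a second sample from the posterior of $X^T$ given $Y^T$. Bhattacharyya distance is additive over coordinates, so (13) and (15) yield
$$d_0\sum_{i\in J}\Pr\nolimits_s\{X_i\ne X_i'\}\le2\beta n\epsilon.$$
The average of these probabilities over $J$ is thus at most $z_0$. Since $X_i'$ is a randomized estimate of $X_i$ from $Y^T$, Fano's inequality and concavity of $F$ give
$$\sum_{i\in J}H_s(X_i|Y^T)\le|J|F(z_0).$$

**Step 3: the code must stay below capacity in $J$.** Lemma 9 and (14) now imply, for all $s\in[0,\delta]$,
$$\Big|\frac d{ds}I_s(\Theta;Y^T)\Big|\le2\Phi\sum_{i\in J}H_s(X_i|Y^T)\le\frac{\sigma^2|J|}4.$$
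The quantity $I_s(\Theta;Y^t)$ does not depend on $s$. Integrating over $[0,\delta]$ and using (15), we obtain
$$I_0(\Theta;Y_J|Y^t)\le I_\delta(\Theta;Y_J|Y^t)+\frac{\sigma^2\delta|J|}4\le|J|\Big(C-\frac{\sigma^2\delta}4\Big)=|J|(C-2\beta\epsilon).$$

This last bound concerns the original system, and it holds for every interval of the partition. Summing over the intervals gives
$$I_0(\Theta;Z^n)\le I_0(\Theta;Y^n)\le nC-2\beta n\epsilon.$$
This contradicts (16) at $s=0$.

### Achievability

We may assume $\epsilon<C$. Put $k=\lfloor\epsilon n/(2hC)\rfloor$. If $k=0$, the claimed upper bound exceeds 1 once $K$ is large. Otherwise $k\ge\epsilon n/(4hC)$.

Since $E_0(\rho)\ge\rho C-O(\rho^2)$, random coding gives a length-$k$ code of rate at least $C-\epsilon/2$ with average error at most $e^{-c_1k\epsilon^2}$, where $c_1=c_1(P)>0$.

Send $n'=\lfloor n/k\rfloor-h+1$ independent submessages with this code, decoding and re-encoding at every relay. The overall rate is at least
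$$(C-\epsilon/2)(1-hk/n)\ge C-\epsilon.$$
A union bound over the first erroneous hop of each submessage bounds the error probability by
$$hn'e^{-c_1k\epsilon^2}\le\frac{4h^2C}\epsilon\exp\Big(-\frac{c_1n\epsilon^3}{4hC}\Big).$$
Enlarging $K$ completes the proof. ∎

## 7. Proof of Theorem 4

Let $Q_a$ be the channel that outputs its $q$-ary input with probability $1-a$, and otherwise outputs a sample from a fixed law $\nu$. For symmetric channels, $\nu$ is uniform on the input alphabet. For erasure channels, $\nu$ is the point mass at the erasure symbol. In both cases $P=Q_p$ for some $p\in(0,1)$.

The uniform input $u$ achieves the capacity $C(a)$ of $Q_a$. Put $\omega_a=uQ_a$ and $D(a)=D(Q_a(\cdot|x)\|P_x)$, which does not depend on $x$. Let $a_*\in(p,1)$ satisfy $C(a_*)=R$. The classical formula for these channels is $E_{\rm sp}(R)=D(a_*)$. Also, $D'(a_*)>0$.

We will prove that
$$E^{(2)}(R)\ge D(a_*)\quad\Longrightarrow\quad H(\omega_{a_*})\le C.\tag{17}$$

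**Why (17) suffices.** For symmetric channels, $H(\omega_{a_*})=\log q>C$. For erasure channels, $a_*=1-R/\log q$ and $H(\omega_{a_*})=R+H_b(a_*)$, which gives the stated condition. For the binary erasure channel, $R\ge R_{\rm cr}$ means $a_*\le2p/(1+p)$, or equivalently $p\ge a_*/(2-a_*)$. In that case
$$C-R=(a_*-p)\log2\le a_*(1-a_*)\log2<H_b(a_*).$$

Now assume the left side of (17), and take optimal protocols of length $n=2T$.

**Step 1: change both hops.** Fix a small $\delta>0$. For $a\in[a_*,a_*+\delta]$, put $a'=2a_*-a-K_1\delta^2$. Since $D'(a_*)>0$, Taylor's theorem lets us fix $K_1$ so that, for all small $\delta$,
$$D(a)+D(a')\le2D(a_*)-\delta^2,\qquad C(a)+C(a')\le2R+O(\delta^2).$$
Replace the first hop by $Q_a$ at times $1,\dots,T$, and the second hop by $Q_{a'}$ at times $T+1,\dots,2T$. A similar division of time appears in the one-bit converse of [3].

Under the modified law, the log-likelihood ratio $\Lambda$ is a sum of independent bounded terms, because each term depends only on whether an output equals its input. Its mean is $T(D(a)+D(a'))$.

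Put $\tau=nD(a_*)-T\delta^2/2$. The modified error probability is at most $\Pr\{\Lambda>\tau\}+e^\tau P_e$. This tends to zero uniformly in $a$ as $T\to\infty$.

Write $X,Y,Z$ for the first $T$ symbols of the three processes. Fano's inequality gives $I_a(X;Z)\ge2TR-TC(a')-o(T)$. Hence there is $K_2$, independent of $\delta$, such that for all large $T$ and all $a\in[a_*,a_*+\delta]$,
$$T(C(a)-K_2\delta^2)\le I_a(X;Z)\le I_a(X;Y)\le TC(a).\tag{18}$$

**Step 2: the other outputs reveal little about $X_i$.** Put $\Gamma(a)=C(a)-I_a(X;Y)/T$. By (18) and the mean value theorem, some $a$ in the interval satisfies $-\Gamma'(a)\le K_2\delta$.

For fixed $\pi$, the function
$$g_a(\pi)=C(a)-I(\pi,Q_a)=D(\pi Q_a\|uQ_a)$$
is convex in $a$ and vanishes at $a=1$. Hence $-\partial_ag_a\ge g_a$. Lemma 9 and Pinsker's inequality give
$$K_2\delta\ge-\Gamma'(a)\ge\frac1T\sum_i\mathbb E\,g_a(\pi_i)\ge\frac{(1-a)^2}{2T}\sum_i\mathbb E\|\pi_i-u\|_1^2 .$$

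Let $\delta\to0$, with $T\to\infty$ fast enough that (18) holds. We obtain a sequence of systems in which
$$a\to a_*,\qquad I(X;Y)-I(X;Z)=o(T),\qquad\frac1T\sum_i\mathbb E\|\pi_i-u\|_1\to0.\tag{19}$$
In particular,
$$H(Y)\ge\sum_iH(Y_i|Y_{\sim i})=\sum_i\mathbb E\,H(\pi_iQ_a)=T\big(H(\omega_{a_*})+o(1)\big).\tag{20}$$

**Step 3: replicas reveal $Y$.** For each output symbol $y$, let $b_y$ be the input law proportional to $Q_{a_*}(y|\cdot)$. These laws are distinct.

The posterior of $X_i$ given $Y$ is proportional to $\pi_i(\cdot)Q_a(Y_i|\cdot)$. By (19), its distance from $b_{Y_i}$ tends to zero in probability when $i$ is uniform on $[T]$.

Draw $L$ replicas of $X$. The empirical law of their $i$th coordinates has mean squared Euclidean distance at most $1/L$ from that posterior. Estimate $Y_i$ by the symbol $y$ whose $b_y$ is nearest to this empirical law. By Markov's inequality, the error probability averaged over $i$ is $O(1/L)+o(1)$. Fano's inequality gives
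$$H(Y|X^{(1)},\dots,X^{(L)})\le T(\kappa_L+o(1)),$$
where $\kappa_L\to0$ as $L\to\infty$.

The second hop is unchanged up to time $T$, so $I(Y;Z)\le TC$. For fixed $L$, combining this with (12), (19) and (20) gives $H(\omega_{a_*})-\kappa_L\le C$. Letting $L\to\infty$ proves (17). ∎
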